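\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\ol}{\overline}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[A short proof of the modulo $p$ classification]{A short proof of the classification of irreducible admissible modulo $p$ representations of a split $p$-adic group}
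\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove Abe's classification of the irreducible admissible modulo $p$ representations of a split $p$-adic reductive group.
The proof rests on a direct characterization of supersingular representations by the vanishing of ordinary parts, and it needs no change of weight.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$, a finite extension $F$ of $\Q_p$ with ring of integers $\cO$ and residue field $\kappa$, and a split connected reductive group $G$ over $\cO$.
We use the same letter for an algebraic group and its group of $F$-points.
A representation always means a smooth representation over an algebraic closure $\kb$ of $\kappa$.

Supersingular representations first appeared in the work of Barthel and Livn\'e on $\GL_2$~\cite{BL}.
Herzig defined them for every $G$ through his Satake isomorphism~\cite{HerS}, and he described all irreducible admissible representations of $\GL_n$ in terms of them~\cite{Her}.
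Abe did the same for every split group~\cite{Abe}, and Abe, Henniart, Herzig and Vign\'eras for every reductive group~\cite{AHHV}.
The purpose of this paper is to give a simpler proof of Abe's theorem.

We recall its statement from \cite[\S5.1]{Abe}.
Put $K=G(\cO)$, choose a split maximal torus $T$ and a Borel subgroup $B\supset T$, and let $\Pi$ be the set of simple roots.
For $\Theta\subset\Pi$, let $P_\Theta=M_\Theta N_\Theta$ be the standard parabolic subgroup, and let $G_\Theta$ be the commutator subgroup of $M_\Theta(F)$.
The \emph{special representation} attached to $\Theta$ is
\[
\Sp^G_\Theta=C^\infty(G/P_\Theta)\Big/\sum_{\Theta'\supsetneq\Theta}C^\infty(G/P_{\Theta'}).
\]
Let $\cP$ be the set of triples $\Lambda=(\Pi_1,\Pi_2,\sigma_1)$ of the following kind.
\begin{itemize}
\item $\Pi_1$ is a subset of $\Pi$.
\item $\sigma_1$ is an irreducible admissible representation of $M_{\Pi_1}$, taken up to isomorphism, which is supersingular with respect to $(M_{\Pi_1}\cap K,T,M_{\Pi_1}\cap B)$ (Definition~\ref{defn:ss}). Its central character is $\omega_{\sigma_1}$.
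\item $\Pi_2$ is a subset of $\Pi_{\sigma_1}=\{\alpha\in\Pi\mid\langle\Pi_1,\check\alpha\rangle=0,\ \omega_{\sigma_1}\circ\check\alpha=1\}$.
\end{itemize}
Write $P_\Lambda=M_\Lambda N_\Lambda$ for $P_{\Pi_1\cup\Pi_{\sigma_1}}$.
The representation $\sigma_1$ has a unique extension to $M_\Lambda$ which is trivial on $G_{\Pi_{\sigma_1}}$, and we set
\[
\sigma_\Lambda=\sigma_1\otimes\Sp^{M_\Lambda}_{\Pi_1\cup\Pi_2},\qquad I(\Lambda)=\Ind_{P_\Lambda}^G\sigma_\Lambda .
\]

\begin{thm}[{Abe~\cite[Theorem~1.1]{Abe}}]\label{thm:main}
Every $I(\Lambda)$ is irreducible and admissible.
Every irreducible admissible representation of $G$ is isomorphic to $I(\Lambda)$ for exactly one $\Lambda\in\cP$.
\end{thm}

As in \cite{Abe}, it follows that supersingular is the same as supercuspidal, and one obtains the length of every principal series (subsection~\ref{subsec:cor}).

The proofs in \cite{Abe} and \cite{AHHV} follow Herzig's strategy.
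They use the Satake isomorphism and Emerton's ordinary parts (through \cite[Lemma~9.9]{Her}), and in addition the following four results.
\begin{enumerate}
\item The comparison of compact and parabolic induction~\cite[Theorem~3.1]{Her}.
\item The change of weight theorem~\cite[Theorem~4.1]{Abe}.
It was first deduced from the Lusztig--Kato formula; a simpler proof for split groups is in \cite{AHV}.
\item A structure theorem for $\cInd_K^GV\otimes\chi$, needed when the weight cannot be changed (\cite[Proposition~4.7]{Abe}, or the filtration theorem of \cite{AHHV}).
\item The determination of the $K$-socle of $\Sp^G_\Theta$, which yields its irreducibility~\cite{GK,Her}.
\end{enumerate}
Our proof uses none of (1)--(4), and it makes no reduction to groups with simply connected derived group.
Apart from structure theory and generalities on admissible representations, we quote only the description of the irreducible representations of $K$, the Satake isomorphism, and the basic properties of ordinary parts.
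The main step is the following theorem.

\begin{thm}[Theorem~\ref{thm:key}]\label{thm:introkey}
An irreducible admissible representation $\pi$ of $G$ is supersingular if and only if its ordinary part vanishes for every maximal proper parabolic subgroup and, for every connected component $c$ of $\Pi$, the group $G_c$ acts nontrivially on $\pi$.
\end{thm}

This statement is known as a consequence of the classification~\cite[Theorem~1.1]{AHenV}.
We prove it directly, from two observations about a homomorphism $\psi\colon\cInd_K^GV\to\pi$.
First, if the ordinary parts of $\pi$ vanish, then $\psi$ kills all functions of a fixed level which are supported far from the origin.
This is an analogue of Harish-Chandra's theorem on the support of cuspidal matrix coefficients.
Second, high powers of a Satake basis element $\tau_\lambda$ belonging to $c$ produce functions which are $G_c$-invariant except far from the origin.
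So if $\psi$ is an eigenvector of $\tau_\lambda$, then either the eigenvalue is zero or $G_c$ acts trivially on $\pi$.
Related descriptions of supersingular modules over Iwahori--Hecke algebras are due to Ollivier~\cite{Oll} and to He and Nie~\cite{HN}; we do not use them.

By Theorem~\ref{thm:introkey}, every irreducible admissible representation is a quotient of some $\Ind_{P_{\Pi_1\cup\Pi_2}}^G\sigma_1$.
We apply this to an irreducible \emph{subrepresentation} of $I(\Lambda)$ and obtain a nonzero map between two parabolic inductions.
Frobenius reciprocity shows that this map is surjective, so $I(\Lambda)$ is irreducible.
This argument takes the place of the change of weight.

Section~\ref{sec:prelim} contains the quoted results and some known lemmas, which we prove for completeness.
Theorem~\ref{thm:introkey} is proved in Section~\ref{sec:satake}.
Section~\ref{sec:special}, which is independent of Section~\ref{sec:satake}, gives a short proof that the special representations are irreducible.
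Theorem~\ref{thm:main} is deduced in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}\label{subsec:notation}
Let $\varpi$ be a uniformizer and $q=\#\kappa$.
Write $B=TU$, and let $(X^*,\Delta,X_*,\check\Delta)$ be the root datum.
We denote by $\Delta^\pm$ the positive and negative roots, by $U_\beta$ the root subgroups, by $W$ the Weyl group and by $X_{*,+}$ the dominant cocharacters.
For $\Theta\subset\Pi$, let $\Delta_\Theta$ and $W_\Theta$ be the root system and the Weyl group of $M_\Theta$, and let $w_\Theta$ be the longest element of $W_\Theta$.
The notation $P=MN$ always refers to a standard parabolic subgroup, and $\Pi_M$ is the corresponding subset of $\Pi$.
A bar denotes the opposite subgroup.

For $m\ge1$, let $K(m)$ be the kernel of $K\to G(\cO/\varpi^m)$, and put $R(m)=R\cap K(m)$ for a subgroup $R$.
Then $K(m)=\ol N(m)M(m)N(m)$.
For $\lambda\in X_*$ we put
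\[
t_\lambda=\lambda(\varpi)^{-1}.
\]
If $\lambda$ is dominant, conjugation by $t_\lambda$ shrinks $\ol U(\cO)$ and enlarges $U(\cO)$.

Let $w\ne1$ be the shortest element of a double coset $W_\Theta wW_{\Theta'}$.
Then
\begin{equation}\label{eq:weyl}
\text{there is $\alpha\in\Pi\setminus\Theta'$ with $w\alpha\in\Delta^-\setminus\Delta_\Theta$.}
\end{equation}
Indeed, any simple root with $w\alpha<0$ works, because $ws_\alpha=s_{w\alpha}w$ is shorter than $w$.

A \emph{component} of $\Theta$ is a connected component of its Dynkin diagram.
Let $H_\Theta$ be the simply connected cover of the derived group of $M_\Theta$.
The group $G_\Theta$ is the image of $H_\Theta(F)$, it is generated by the $U_{\pm\alpha}$ with $\alpha\in\Theta$, and $M_\Theta=TG_\Theta$.
If $\Theta$ and $\Theta'$ are orthogonal, then $G_\Theta$ and $G_{\Theta'}$ commute, and
\begin{equation}\label{eq:ext}
M_{\Theta\cup\Theta'}/G_{\Theta'}\simeq M_\Theta\Big/\prod_{\alpha\in\Theta'}\check\alpha(F^\times).
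\end{equation}
Indeed, $M_{\Theta\cup\Theta'}=M_\Theta G_{\Theta'}$, and the inverse image of $M_\Theta\cap M_{\Theta'}=T$ in $H_{\Theta'}$ is a split torus whose cocharacter group has the basis $\check\Theta'$.

A nonzero representation of a pro-$p$ group has a nonzero fixed vector.
Hence a nonzero admissible representation of $G$ has an irreducible subrepresentation, and an irreducible admissible representation has only scalar endomorphisms.
Since $F$ has characteristic zero, quotients of admissible representations are admissible (\cite{VigT}; see also \cite[\S2.2]{Em1}).

\subsection{Irreducible representations of $K$ and the Satake transform}
Let $V$ be an irreducible representation of $K$.
It factors through $G(\kappa)$, and $V^{\ol U(\kappa)}$ is a line $\kb v_0$.
Let $\Pi_V$ be the set of $\alpha\in\Pi$ such that $U_\alpha(\kappa)$ fixes $v_0$, and put $P_V=P_{\Pi_V}$.
The stabilizer of $\kb v_0$ in $G(\kappa)$ is $\ol P_V(\kappa)$.
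We need the following classical facts (see \cite[Lemmas~2.3 and 2.5]{Her} and \cite[\S3]{HV}).

\begin{prop}\label{prop:weights}
Let $P=MN$.
\begin{enumerate}
\item The map $V^{\ol N(\kappa)}\to V_{N(\kappa)}$ is an isomorphism of irreducible representations of $M(\kappa)$.
\item The set $\Pi_V$ and the character of $T(\kappa)$ on $v_0$ determine $V$.
\item Every irreducible representation of $M(\kappa)$ is $V_{N(\kappa)}$ for some $V$ with $\Pi_V\subset\Pi_M$.
\end{enumerate}
\end{prop}

We write $\bar v$ for the image of $v\in V$ in the space of coinvariants under consideration.
The next lemma is due to Herzig~\cite[\S2]{Her}; see also \cite[\S3]{HV}.

\begin{lem}\label{lem:regular}
If $k\in K$ and $\ol{kv_0}\ne0$ in $V_{N(\kappa)}$, then $k\in P(\cO)\ol P_V(\cO)$.
\end{lem}
\begin{proof}
By the Bruhat decomposition of $G(\kappa)$ and $K(1)=B(1)\ol U(1)$, it suffices to show that $\ol{wv_0}=0$ when $w\neq1$ is shortest in $W_{\Pi_M}wW_{\Pi_V}$.
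By \eqref{eq:weyl}, there is a simple root $\alpha\notin\Pi_V$ with $wU_{-\alpha}w^{-1}\subset N$.
Let $V'$ be the space of $\ol N_{\{\alpha\}}(\kappa)$-invariants in $V$.
The group $U_\alpha(\kappa)$ acts nontrivially on $V'$, hence so does its conjugate $U_{-\alpha}(\kappa)$.
The span of the $(u-1)V'$ with $u\in U_{-\alpha}(\kappa)$ is therefore nonzero.
It is $\ol U(\kappa)$-stable, so it contains $v_0$.
Applying $w$ gives $\ol{wv_0}=0$.
\end{proof}

The representation $\cInd_K^GV=\kb[G]\otimes_{\kb[K]}V$ is spanned by the elements $[g,v]=g\otimes v$.
We view $[g,v]$ as a $V$-valued function supported on $gK$.
The algebra $\cH_G(V)=\End_G(\cInd_K^GV)$ is identified with the space of compactly supported $K$-biequivariant functions $\varphi\colon G\to\End(V)$ by
\begin{equation}\label{eq:action}
\varphi[1,v]=\sum_{g\in G/K}[g,\varphi(g^{-1})v].
\end{equation}
For $\mu\in X_{*,+}$, let $P_\mu=M_\mu N_\mu$ correspond to the simple roots orthogonal to $\mu$, and let $p_\mu$ be the projection $V\to V_{N_\mu(\kappa)}\simeq V^{\ol N_\mu(\kappa)}\subset V$.
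The functions $T_\mu$ with support $K\mu(\varpi)K$ and $T_\mu(\mu(\varpi))=p_\mu$ form a basis of $\cH_G(V)$.
For $\nu\in X_*$, define the scalar $S_\nu(\varphi)$ by
\[
\sum_{u\in\ol U/\ol U(\cO)}\varphi(\nu(\varpi)u)v_0=S_\nu(\varphi)v_0 .
\]
Let $\{\tau_\nu\}$ be the standard basis of $\kb[X_*]$.
Herzig's Satake isomorphism (\cite{HerS}, \cite[Theorem~2.6]{Her}) states that $\varphi\mapsto\sum_\nu S_\nu(\varphi)\tau_\nu$ is an algebra isomorphism from $\cH_G(V)$ onto $\kb[X_{*,+}]$.
We identify these two algebras.

\begin{defn}[{\cite[Definition~4.7]{Her}, \cite[Definition~5.1]{Abe}}]\label{defn:ss}
Let $\pi$ be an irreducible admissible representation of $G$.
A \emph{Satake parameter} of $\pi$ is a character $\chi$ of $\kb[X_{*,+}]$ for which there are an irreducible $V$ and a nonzero $\psi\colon\cInd_K^GV\to\pi$ with $\psi\circ\varphi=\chi(\varphi)\psi$ for all $\varphi\in\cH_G(V)$.
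We call $\pi$ \emph{supersingular} (with respect to $(K,T,B)$) if $\chi(\tau_\lambda)=0$ for every Satake parameter $\chi$ and every $\lambda\in X_{*,+}$ which is not orthogonal to $\Pi$.
\end{defn}

Satake parameters exist, since $\cH_G(V)$ is commutative and $\Hom_K(V,\pi)$ is finite dimensional and nonzero for some $V$.

The Iwasawa decomposition gives $(\cInd_K^GV)_N=\cInd_{M(\cO)}^MV_{N(\kappa)}$, where the image of $[nm,v]$ is $[m,\bar v]$.
The next lemma computes the Satake transform on these coinvariants (compare \cite[\S2]{Her}).
The proof is Gelfand's trick.

\begin{lem}\label{lem:satake}
\begin{enumerate}
\item For $\varphi\in\cH_G(V)$, the image of $\varphi[1,v_0]$ in $(\cInd_K^GV)_U$ is $\sum_\nu S_\nu(\varphi)[t_\nu,\bar v_0]$.
\item If $\lambda\in X_{*,+}$ is orthogonal to $\Pi_M$, then $\tau_\lambda$ acts on $(\cInd_K^GV)_N$ as the central element $t_\lambda$ of $M$.
\end{enumerate}
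\end{lem}
\begin{proof}
(1) Let $g\mapsto g^\dagger$ be an anti-involution of $G$ over $\cO$ which is the identity on $T$ and exchanges $U_\beta$ and $U_{-\beta}$ \cite[II.1.16]{Jan}.
By \eqref{eq:action}, the image in question is $\sum_\nu\sum_{u\in U(\cO)\backslash U}[t_\nu,\ol{\varphi(u\nu(\varpi))v_0}]$.
So it suffices to prove that $\ol{\varphi(g)v_0}=\ol{\varphi(g^\dagger)v_0}$ in $V_{U(\kappa)}$.

Let $k\in K$ act on the dual space of $V$ by the transpose of $k^\dagger$, and call this representation $V^\dagger$.
Its $\ol N(\kappa)$-invariants are dual to $V_{N(\kappa)}$.
By Proposition~\ref{prop:weights}(1), a root $\alpha$ lies in $\Pi_V$ exactly when the $\ol N_{\{\alpha\}}(\kappa)$-invariants of $V$ form a line.
Hence $V$ and $V^\dagger$ have the same data in Proposition~\ref{prop:weights}(2), and they are isomorphic.
This gives a nondegenerate bilinear form on $V$ with $(kv,v')=(v,k^\dagger v')$.
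The image and the kernel of $p_\mu$ are orthogonal on both sides, so $p_\mu$ is self-adjoint.
Therefore $(\varphi(g)v_0,v_0)=(v_0,\varphi(g^\dagger)v_0)$ for $\varphi=T_\mu$, and hence for all $\varphi$.
The nonzero linear forms $(\cdot,v_0)$ and $(v_0,\cdot)$ factor through the line $V_{U(\kappa)}$ and agree on $v_0$, so they are equal.
This proves (1).

(2) By (1), both endomorphisms send $[1,\bar v_0]$ to an element with image $[t_\lambda,\bar v_0]$ in the $(M\cap U)$-coinvariants.
By (1) for $M$, they have the same Satake transform, so they are equal.
\end{proof}

\subsection{Parabolic induction}
The representation $\Ind_P^G\sigma$ consists of the locally constant functions $f\colon G\to\sigma$ with $f(gx)=x^{-1}f(g)$ for $x\in P$, and $G$ acts by left translation.
This functor is exact and transitive, and it preserves admissibility.
Evaluation at $1$ gives the Frobenius reciprocity $\Hom_G(\pi,\Ind_P^G\sigma)=\Hom_M(\pi_N,\sigma)$.
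For $w\in W$, put $E_w=C_c^\infty(BwB/B)$.
The next lemma goes back to Vign\'eras~\cite{VigP}.

\begin{lem}\label{lem:cell}
\begin{enumerate}
\item Let $\sigma$ be an irreducible admissible representation of $M$.
Then $\Ind_P^G\sigma$ is generated by any nonzero element supported in $\ol NP$.
\item The representation $E_w$ of $B$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), put $R=\ol N$.
In case (2), put $R=U\cap w\ol Uw^{-1}$ and $M=T$, and let $\sigma$ be trivial.
Then $C_c^\infty(R)\otimes\sigma$ is the space of functions supported in $\ol NP$ in the first case, and it is $E_w$ in the second.
Since the translates of $\ol NP$ cover $G$, it suffices to show that this space is irreducible under $RM$.

Let $E$ be a nonzero stable subspace.
Choose a compact open subgroup $R'\subset R$ which contains the support of a nonzero element of $E$.
As $R'$ is pro-$p$, the space $E$ contains a nonzero $R'$-fixed element $1_{R'}\otimes x$.
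Suitable central elements of $M$ conjugate $R'$ to arbitrarily small subgroups, and they act on $x$ by scalars.
Translating by $R$, we get $C_c^\infty(R)\otimes x\subset E$.
The vectors $x$ with this property form a nonzero $M$-stable subspace, which must be $\sigma$.
\end{proof}

Let $Q$ be a standard parabolic subgroup with Levi subgroup $L$, and let $\sigma$ be a representation of $L$.
For a locally closed subset $Y\subset G/Q$, let $C_c^\infty(Y,\sigma)$ be the space of restrictions to $Y$ of those $f\in\Ind_Q^G\sigma$ for which $Y\cap\supp f$ is compact.

\begin{lem}\label{lem:nohaar}
Let $R\subset U$ be a closed subgroup which preserves $Y$.
If no point of $Y$ has an open stabilizer in $R$, then $C_c^\infty(Y,\sigma)_R=0$.
\end{lem}
\begin{proof}
Let $f\in C_c^\infty(Y,\sigma)$, and choose $m$ such that $R(m)$ fixes $f$.
For each $j$, the group $R(m)$ permutes the $K(j)$-orbits in $G/Q$.
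Let $Z_j$ be the union of the orbits which it preserves.
The closed sets $Z_j$ decrease, and their intersection is the fixed locus of $R(m)$.
By compactness, some $Z_j$ does not meet $\supp f$.
Write $f=\sum_A1_Af$, where $A$ runs over the $K(j)$-orbits.
The pro-$p$ group $R(m)$ permutes the nonzero terms and fixes none of them.
So they fall into orbits of cardinality divisible by $p$, and $f$ vanishes in the coinvariants.
\end{proof}

The following formula is part of \cite[Theorem~1.2]{AHenV}.

\begin{lem}\label{lem:jacquet}
For $P=MN$, restriction of functions to $M$ induces an isomorphism $(\Ind_Q^G\sigma)_N\simeq\Ind_{M\cap Q}^M(\sigma_{N\cap L})$.
\end{lem}
\begin{proof}
Put $\pi=\Ind_Q^G\sigma$, let $\pi(N)$ be the kernel of $\pi\to\pi_N$, and let $r\colon\pi\to\Ind_{M\cap Q}^M(\sigma_{N\cap L})$ be the restriction map.
The group $N\subset Q$ acts on $\sigma$ through $N\cap L$, and it acts trivially on the compact set $Y=PQ/Q=M/(M\cap Q)$.
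We have
\begin{equation}\label{eq:Naction}
((xnx^{-1})f)(x)=nf(x)\qquad(x\in M,\ n\in N),
\end{equation}
so $r$ kills $\pi(N)$.
The image of $r$ is stable under multiplication by $C^\infty(Y)$, and its elements take all values at each point.
Hence $r$ is surjective.

Suppose that $r(f)=0$.
By \eqref{eq:Naction}, for each $x\in M$ some element of $\pi(N)$ agrees with $f$ at $x$, and hence near $xQ$.
Since $N$ acts trivially on $Y$, the space $\pi(N)|_Y$ is stable under multiplication by $C^\infty(Y)$.
So it contains $f|_Y$, and we may assume that $f$ vanishes on $Y$.
Now let $w\ne1$ be shortest in $W_{\Pi_M}wW_{\Pi_L}$.
By \eqref{eq:weyl} for $w^{-1}$, there is a root subgroup $U_\alpha\subset N$ with $U_\alpha\cap wQw^{-1}=1$.
As $N$ is normal in $P$, no point of $PwQ/Q$ has an open stabilizer in $N$.
Lemma~\ref{lem:nohaar}, applied to the complement of $Y$, gives $f\in\pi(N)$.
\end{proof}

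\subsection{Ordinary parts}\label{subsec:ord}
Let $\alpha\in\Pi$, and let $c$ be the component of $\Pi$ containing it.
Let $\lambda_\alpha$ be the smallest nonzero dominant element of $\Z\check c$ which is orthogonal to $c\setminus\{\alpha\}$.
Put $P^\alpha=P_{\Pi\setminus\{\alpha\}}=MN$ and $z_\alpha=t_{\lambda_\alpha}$.
The element $z_\alpha$ is central in $M$ and strictly contracts $\ol N$.
For a representation $\pi$ of $G$ and $m\ge1$, define an operator on $\pi^{\ol N(m)}$ by
\[
h_\alpha x=\sum_{u\in\ol N(m)/z_\alpha\ol N(m)z_\alpha^{-1}}uz_\alpha x .
\]
It commutes with $M(m)$.
It preserves $\pi^{K(m)}$, because the elements $uz_\alpha$ represent $K(m)z_\alpha K(m)/K(m)$.

\begin{thm}[Emerton]\label{thm:ord}
Let $\pi$ be an admissible representation of $G$.
Its ordinary part with respect to $\ol{P^\alpha}$, which we denote by $\Ord_\alpha\pi$, is an admissible representation of $M$ with the following properties.
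\begin{enumerate}
\item $\Hom_G(\Ind_{P^\alpha}^G\sigma,\pi)\simeq\Hom_M(\sigma,\Ord_\alpha\pi)$ for every admissible $\sigma$.
\item For each $m\geq 1$, the space $\Ord_\alpha\pi$ is isomorphic to $\kb[h_\alpha^{\pm1}]\otimes_{\kb[h_\alpha]}\pi^{\ol N(m)}$.
\end{enumerate}
\end{thm}
See \cite[Theorems~3.3.3 and 4.4.6]{Em1} and \cite[Lemma~3.2.1 and Theorem~3.4.7]{Em2}.
For general coefficient fields, see \cite{VigA} and \cite[\S1 and \S2.2]{Hau}.

We call $\pi$ \emph{right cuspidal} if $\Ord_\alpha\pi=0$ for all $\alpha\in\Pi$.
We use the theorem through two consequences.
\begin{enumerate}
\item[(O1)] An irreducible admissible $\pi$ has $\Ord_\alpha\pi\ne0$ if and only if it is a quotient of $\Ind_{P^\alpha}^G\sigma$ for an admissible $\sigma$.
In that case $\sigma$ can be chosen irreducible.
\item[(O2)] We have $\Ord_\alpha\pi=0$ if and only if $h_\alpha$ is locally nilpotent on $\pi^{\ol N(m)}$.
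Since $z_\alpha$ and $\ol N$ lie in $G_c$ and depend only on $\alpha$ and $c$, this is a condition on $\pi|_{G_c}$.
It is unchanged if $\pi|_{G_c}$ is replaced by a direct sum of copies of itself.
\end{enumerate}

\section{Satake parameters and ordinary parts}\label{sec:satake}
\subsection{A characterization of supersingular representations}
\begin{thm}\label{thm:key}
Let $\pi$ be an irreducible admissible representation of $G$.
Then $\pi$ is supersingular if and only if it is right cuspidal and $G_c$ acts nontrivially on it for every component $c$ of $\Pi$.
In this case $\pi_N=0$ for every $P=MN\neq G$.
\end{thm}

That a supersingular representation is right cuspidal and has no coinvariants is essentially contained in \cite{Her,HV}.
The new point is the converse, which follows from two propositions.

Let $V$ be an irreducible representation of $K$.
We say that a sequence $(f_n)$ in $\cInd_K^GV$ \emph{escapes} if every subset of $G$ which is compact modulo the center meets $\supp f_n$ for only finitely many $n$.
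This property is preserved by sums and by translation.
By the Cartan decomposition, it means that for each $r$ and all large $n$, the function $f_n$ is supported on double cosets $Kt_\mu K$ with $\mu\in X_{*,+}$ and $\max_{\alpha\in\Pi}\langle\alpha,\mu\rangle\ge r$.

\begin{prop}\label{prop:kill}
Let $\pi$ be admissible and right cuspidal, and let $\psi\colon\cInd_K^GV\to\pi$ be a homomorphism.
If $(f_n)$ escapes and all $f_n$ are fixed by the same group $K(m)$, then $\psi(f_n)=0$ for large $n$.
\end{prop}

\begin{prop}\label{prop:escape}
Let $c$ be a component of $\Pi$, and let $\lambda\in\Z\check c$ be dominant and nonzero.
For $g\in G_c$, the sequence $(g-1)\tau_\lambda^n[1,v_0]$ escapes.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Assume that $\pi$ is right cuspidal and that no $G_c$ acts trivially.
Let $\chi$ be a Satake parameter with eigenvector $\psi\colon\cInd_K^GV\to\pi$, and let $\alpha$ be a root in a component $c$.
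For $g\in G_c$, the functions $(g-1)\tau_{\lambda_\alpha}^n[1,v_0]$ are all fixed by $K(1)\cap gK(1)g^{-1}$.
By the two propositions,
\[
\chi(\tau_{\lambda_\alpha})^n\,(g-1)\psi[1,v_0]=0\qquad\text{for large $n$.}
\]
Since $G_c$ is normal in $G$, we have $\pi^{G_c}=0$.
As $\psi[1,v_0]\neq0$, it follows that $\chi(\tau_{\lambda_\alpha})=0$.
If $\lambda$ is dominant and $\langle\alpha,\lambda\rangle>0$, then $n\lambda-\lambda_\alpha$ is dominant for large $n$, so $\chi(\tau_\lambda)=0$.
Hence $\pi$ is supersingular.

Conversely, assume that $\pi$ is supersingular.
Let $P=MN\ne G$, and choose $\alpha\in\Pi\setminus\Pi_M$.
There is a surjection $\psi\colon\cInd_K^GV\to\pi$ with $\psi\circ\tau_{\lambda_\alpha}=0$.
By Lemma~\ref{lem:satake}(2), $\tau_{\lambda_\alpha}$ is bijective on $N$-coinvariants, so $\pi_N=0$.
The unipotent radical of $P^\alpha$ lies in $G_c$ when $\alpha\in c$, so no $G_c$ acts trivially.

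Suppose finally that $\Ord_\alpha\pi\ne0$, and put $P=MN=P^\alpha$.
By (O1), $\pi$ is a quotient of $\Ind_P^G\sigma$ with $\sigma$ irreducible and admissible.
By Proposition~\ref{prop:weights}(3), there is $V$ with $\Pi_V\subset\Pi_M$ and $V_{N(\kappa)}\subset\sigma$.
Frobenius reciprocity gives $\psi\colon\cInd_K^GV\to\Ind_P^G\sigma$ with $\psi[1,v](k)=\ol{k^{-1}v}$ for $k\in K$.
The function $\psi[1,v_0]$ is nonzero, and by Lemma~\ref{lem:regular} it is supported in $\ol P_VP\subset\ol NP$.
So $\psi$ is surjective by Lemma~\ref{lem:cell}(1).
By Lemma~\ref{lem:satake}(2), we have $\psi\circ\tau_{\lambda_\alpha}=\omega_\sigma(z_\alpha)\psi$.
Thus $\tau_{\lambda_\alpha}$ has a nonzero eigenvalue on $\Hom_G(\cInd_K^GV,\pi)$, which contradicts supersingularity.
\end{proof}

\subsection{Functions with distant support}
\begin{proof}[Proof of Proposition~\ref{prop:kill}]
Put $d=\dim\pi^{K(m)}$.
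By (O2), $h_\alpha^d=0$ on $\pi^{K(m)}$ for every $\alpha\in\Pi$.
It suffices to prove that $\psi(f)=0$ when $f$ is $K(m)$-fixed and supported on a single double coset $K(m)kt_\mu K$, where $k\in K$, $\mu\in X_{*,+}$ and
\[
\langle\alpha,\mu\rangle\ge m+d\langle\alpha,\lambda_\alpha\rangle\qquad\text{for some $\alpha\in\Pi$.}
\]
Since $K(m)$ is normal in $K$, we may assume $k=1$.
We show that $f$ is the image of a $K(m)$-fixed function under $h_\alpha^d$.

Write $P^\alpha=MN$, $t=t_{\mu-d\lambda_\alpha}$ and $g_i=z_\alpha^it$ for $0\le i\le d$, so that $g_d=t_\mu$.
The assumption on $\mu$ gives $g_i\ol N(\cO)g_i^{-1}\subset\ol N(m)$ and $g_i^{-1}N(m)g_i\subset N(m)$.
Since $K(m)=\ol N(m)M(m)N(m)$ and $\ol P\cap K=\ol N(\cO)M(\cO)$ for $P=P^\alpha$, we get
\[
\Gamma_i:=K(m)\cap g_iKg_i^{-1}=g_i\ol N(\cO)g_i^{-1}\cdot M'\cdot N(m),\qquad M'=M(m)\cap tKt^{-1}.
\]
In particular, the image of $g_i^{-1}\Gamma_ig_i$ in $G(\kappa)$ does not depend on $i$.
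We can write $f=\sum_{\gamma\in K(m)/\Gamma_d}\gamma[g_d,v]$, where $v$ is fixed by this image.
So for every $i$ there is a well-defined $K(m)$-fixed function
\[
f^{(i)}=\sum_{\gamma\in K(m)/\Gamma_i}\gamma[g_i,v]=\sum_{a\in M(m)/M'}a\,e_i,
\quad\text{where}\quad
e_i=\sum_{u\in\ol N(m)/g_i\ol N(\cO)g_i^{-1}}[ug_i,v].
\]
The function $e_i$ is fixed by $\ol N(m)$, and the definition of $h_\alpha$ gives $h_\alpha e_i=e_{i+1}$.
As $h_\alpha$ commutes with $M(m)$, we obtain $f=f^{(d)}=h_\alpha^df^{(0)}$.
Hence $\psi(f)=h_\alpha^d\psi(f^{(0)})=0$.
\end{proof}

\subsection{Powers of $\tau_\lambda$}
We prove Proposition~\ref{prop:escape} with two lemmas, one for the case $c\not\subset\Pi_V$ and one for the case $c\subset\Pi_V$.
Both are special cases of the inverse Satake formula, which Herzig deduced from the Lusztig--Kato formula~\cite[Proposition~5.1]{Her}; see \cite{OllI,AHV,CX} for other proofs and generalizations.
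These two cases can be checked directly.

\begin{lem}\label{lem:grading}
Let $\omega\in X^*$ be orthogonal to $\check\Pi_V$, and let $\lambda\in X_{*,+}$.
Then $\tau_\lambda$ is a linear combination of the $T_\mu$ with $\langle\omega,\mu\rangle=\langle\omega,\lambda\rangle$.
\end{lem}
\begin{proof}
Since $\{T_\mu\}$ and $\{\tau_\nu\}$ are both bases, it suffices to show that $S_\nu(T_\mu)\ne0$ implies $\langle\omega,\mu\rangle=\langle\omega,\nu\rangle$.
By \eqref{eq:action},
\[
T_\mu[1,v_0]=\sum_{k\in K/(K\cap t_\mu Kt_\mu^{-1})}[kt_\mu,p_\mu(k^{-1}v_0)].
\]
We have $P_\mu(\cO)\subset t_\mu Kt_\mu^{-1}$.
So by Lemma~\ref{lem:regular}, each nonzero term has a representative $k\in\ol P_V(\cO)$, and it is then a multiple of $[kt_\mu,v_0]$.
Write $kt_\mu=ut_\nu k'$ with $u\in U$ and $k'\in K$.
The image of $[kt_\mu,v_0]$ in the $U$-coinvariants is $[t_\nu,\ol{k'v_0}]$.
If it is nonzero, then $k'\in U(\cO)\ol P_V(\cO)$, again by Lemma~\ref{lem:regular}.
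After changing $u$ we may assume $k'\in\ol P_V(\cO)$, and then $u\in\ol P_V$.
The character $\omega$ extends to $\ol P_V$, where it is trivial on $u$ and takes unit values on $k$ and $k'$.
Taking valuations gives $\langle\omega,\mu\rangle=\langle\omega,\nu\rangle$.
Now apply Lemma~\ref{lem:satake}(1).
\end{proof}

For the second lemma, let $c$ be a component of $\Pi$ and put $H=H_c$.
We let $H$ act on representations through $H\to G$, and we recall some facts from \cite{IM}.
Let $\cI\subset H(\cO)$ be the Iwahori subgroup whose reduction is the Borel subgroup of the \emph{negative} roots.
Then $H$ is the disjoint union of the $\cI y\cI$, where $y$ runs over the Coxeter group $W_\aff=\{t_\lambda\mid\lambda\in\Z\check c\}\rtimes W_c$.
Let $\ell$ be its length function and $\le$ its Bruhat order.
An affine root $a=(\beta,j)$ defines the subgroup $U_a\simeq\varpi^j\cO$ of the root subgroup of $\beta$, and $a$ is positive when $U_a\subset\cI$.
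If $s$ is a simple reflection with simple affine root $a$, then $(\cI\cup\cI s\cI)/\cI$ consists of $s\cI$ and the $q$ points of $U_{-a}\cI/\cI$.

Let $\lambda\in\Z\check c$ be dominant and put $w=t_\lambda w_c$.
The positive affine roots $b$ with $U_b\not\subset w\cI w^{-1}$, that is, with $w^{-1}b$ negative, are
\begin{equation}\label{eq:inv}
(-\beta,j)\qquad(\beta\in\Delta_c\cap\Delta^+,\ 0\le j\le\langle\beta,\lambda\rangle).
\end{equation}
For $t_\lambda$ in place of $w$, the last inequality is strict.
Hence
\begin{equation}\label{eq:length}
\ell(t_\lambda^nw_c)=n\ell(t_\lambda)+\ell(w_c)\qquad(n\ge0).
\end{equation}
By \eqref{eq:inv} and \eqref{eq:length}, we have $sw<w$ and $ws<w$ for the simple reflections $s\in W_c$.
So the compact set
\[
\Omega_\lambda=\bigcup_{y\le t_\lambda w_c}\cI y\cI
\]
is invariant under $H(\cO)$ on both sides.

\begin{lem}\label{lem:schubert}
If $c\subset\Pi_V$, then $H(\cO)$ acts trivially on $V$, and for dominant $\lambda\in\Z\check c$ we have
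\[
\tau_\lambda[1,v]=\sum_{x\in\Omega_\lambda/H(\cO)}x[1,v]\qquad(v\in V).
\]
\end{lem}
\begin{proof}
The image of $H(\cO)$ fixes $v_0$ and is normal in $K$, so it acts trivially on $V$.
The conjugation action of $K$ on $H$ preserves $H(\cO)$ and each double coset $H(\cO)t_\mu H(\cO)$.
Indeed, $K$ is generated by $T(\cO)$, by the image of $H(\cO)$ and by root subgroups which act trivially on $H$.
So the right-hand side is $K$-equivariant in $v$, and it defines an element $\varphi\in\cH_G(V)$.
Write $\equiv$ for equality in $(\cInd_K^GV)_U$.
By Lemma~\ref{lem:satake}(1), we must show that $\varphi[1,v_0]\equiv[t_\lambda,v_0]$.

For an $\cI$-fixed $f\in\cInd_K^GV$, put $\theta_yf=\sum_{x\in\cI y\cI/\cI}xf$.
The index of $\cI$ in $H(\cO)$ is $1$ modulo $p$, so $\varphi[1,v_0]=\sum_{y\le w}\theta_y[1,v_0]$.
For a simple reflection $s$, we have $\theta_s^2=-\theta_s$ in characteristic $p$.
Thus $(1+\theta_s)\theta_y$ equals $\theta_y+\theta_{sy}$ if $sy>y$, and it is zero otherwise.
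If $sw'<w'$, then $\{y\le w'\}$ is the disjoint union of the pairs $\{y,sy\}$ with $y\le sw'$ and $sy>y$.
By induction, a reduced expression $w=s_1\dotsm s_r$ gives
\[
\sum_{y\le w}\theta_y=(1+\theta_{s_1})\dotsm(1+\theta_{s_r}).
\]

Put $y_i=s_1\dotsm s_i$, and let $a_i$ be the simple affine root of $s_i$.
The affine roots $y_{i-1}a_i$ are those listed in \eqref{eq:inv}.
Hence $y_{i-1}U_{-a_i}y_{i-1}^{-1}$ maps into $U$.
For an $\cI$-fixed $f$, we have $(1+\theta_{s_i})f=s_if+\sum_uuf$, where $u$ runs over $q$ elements of $U_{-a_i}$.
Therefore
\[
y_{i-1}(1+\theta_{s_i})f\equiv y_if+q\,y_{i-1}f=y_if .
\]
Applying this for $i=1,\dots,r$ in turn, we get $\varphi[1,v_0]\equiv w[1,v_0]=[t_\lambda,v_0]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Suppose first that there is a root $\beta\in c\setminus\Pi_V$.
Let $\omega\in\Z c$ be a positive multiple of the fundamental weight of $\beta$.
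As $c$ is connected, every root of $c$ has a positive coefficient in $\omega$, so $\langle\omega,\lambda\rangle>0$.
By Lemma~\ref{lem:grading}, $\tau_\lambda^n[1,v_0]$ is supported on the $Kt_\mu K$ with $\langle\omega,\mu\rangle=n\langle\omega,\lambda\rangle$.
So this sequence escapes, and so does its translate by $g$.

Suppose now that $c\subset\Pi_V$, and lift $g$ to $H$.
The element $t_\lambda$ has infinite order, while every proper subset of the simple reflections of $W_\aff$ generates a finite group.
So a reduced word for $t_\lambda$ contains every simple reflection.
By \eqref{eq:length} and the subword property, $y\le t_\lambda^nw_c$ whenever $\ell(y)\le n$.
Hence any given compact subset of $H$ lies in $\Omega_{n\lambda}\cap g\Omega_{n\lambda}$ for large $n$.
By Lemma~\ref{lem:schubert}, $(g-1)\tau_\lambda^n[1,v_0]$ is a sum of terms $\pm x[1,v_0]$ with $x\in H$ outside this intersection.
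The map from $H$ to the quotient of $G$ by its center is proper, so the sequence escapes.
\end{proof}

\section{A theorem on special representations}\label{sec:special}
\begin{thm}[Gro\ss e-Kl\"onne~\cite{GK}, Herzig~\cite{Her}]\label{thm:special}
The representations $\Sp^G_\Theta$, for $\Theta\subset\Pi$, are irreducible, admissible and pairwise non-isomorphic.
\end{thm}

Our proof starts from the Bruhat filtration, as in \cite{VigP} and \cite{HSS}.
We then use a parabolic subgroup $P_{\{\alpha\}}$ to pass from one cell to a larger one; this step appears to be new.

\begin{proof}
Admissibility holds because $\Sp^G_\Theta$ is a quotient of $C^\infty(G/P_\Theta)$.
For $w\in W$ and $\beta\in\Delta^+$, we have
\begin{equation}\label{eq:Ew}
(E_w)_{U_\beta}=0\iff w^{-1}\beta<0 .
\end{equation}
Indeed, if $w^{-1}\beta>0$, then evaluation at $w$ is $U_\beta$-invariant.
If $w^{-1}\beta<0$, then $U_\beta\subset U\cap w\ol Uw^{-1}$ acts freely on $BwB/B$, and Lemma~\ref{lem:nohaar} applies.
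So the representations $E_w$ of $B$, which are irreducible by Lemma~\ref{lem:cell}(2), are pairwise non-isomorphic.

Put $A(w)=\{\gamma\in\Pi\mid w\gamma>0\}$.
The $B$-orbits in $G/P_\Theta$ are the cells $BwP_\Theta/P_\Theta\simeq BwB/B$ with $A(w)\supset\Theta$.
Filtering by orbits, we see that the $B$-composition factors of $C^\infty(G/P_\Theta)$ are the $E_w$ with $A(w)\supset\Theta$, each occurring once.
Hence those of $\Sp^G_\Theta$ are the $E_w$ with $A(w)=\Theta$.
The element $w_\Pi w_\Theta$, which gives the open cell, satisfies this condition.
So the special representations are nonzero and pairwise non-isomorphic.

Let $\pi\subset C^\infty(G/P_\Theta)$ be a $G$-subrepresentation with nonzero image in $\Sp^G_\Theta$.
Among the $w$ such that $A(w)=\Theta$ and $E_w$ occurs in $\pi$, choose one of maximal length.
If $w=w_\Pi w_\Theta$, then by multiplicity one $\pi$ contains all functions supported on the open cell, so $\pi=C^\infty(G/P_\Theta)$.
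It remains to exclude the case $w\ne w_\Pi w_\Theta$.

In that case there is $\alpha\in\Pi$ with $(ww_\Theta)^{-1}\alpha>0$.
As $w\Theta\subset\Delta^+$, this means that $w^{-1}\alpha\in\Delta^+\setminus\Delta_\Theta$.
The root $w^{-1}\alpha$ is not simple, since otherwise it would belong to $A(w)=\Theta$.
Therefore $A(s_\alpha w)=A(w)$.
Since $s_\alpha w$ is longer than $w$, the factor $E_{s_\alpha w}$ does not occur in $\pi$.

Let $\pi'$ be the $P_{\{\alpha\}}$-composition factor of $\pi$ in which $E_w$ occurs.
It is a subquotient of $C_c^\infty(Y)$ for some $P_{\{\alpha\}}$-orbit $Y\subset G/P_\Theta$.
This orbit must be the union of the cells of $w$ and $s_\alpha w$.
Hence $\pi'|_B\simeq E_w$.
Since a representative of $s_\alpha$ acts on $\pi'$, we see from \eqref{eq:Ew} that the subset $\{\beta\in\Delta^+\mid w^{-1}\beta<0\}$ of $\Delta^+\setminus\{\alpha\}$ is stable under $s_\alpha$.
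The sum of its elements is $\rho-w\rho$, where $\rho$ is half the sum of the positive roots.
Thus $\langle\rho-w\rho,\check\alpha\rangle=0$, that is, $\langle\rho,w^{-1}\check\alpha\rangle=1$.
So $w^{-1}\alpha$ is simple, which is a contradiction.
\end{proof}

\section{Classification Theorem}\label{sec:class}
\subsection{Construction of representations}\label{subsec:construction}
Let $\Lambda=(\Pi_1,\Pi_2,\sigma_1)\in\cP$.
By \eqref{eq:ext}, $\sigma_1$ extends uniquely to a representation of $M_\Lambda$ which is trivial on $G_{\Pi_{\sigma_1}}$.
We keep the letter $\sigma_1$ for this extension and for its restrictions to Levi subgroups containing $M_{\Pi_1}$.
They are irreducible and admissible.
Put
\[
J(\Lambda)=\Ind_{P_{\Pi_1\cup\Pi_2}}^G\sigma_1\simeq\Ind_{P_\Lambda}^G\bigl(\sigma_1\otimes C^\infty(P_\Lambda/P_{\Pi_1\cup\Pi_2})\bigr).
\]
By exactness of induction, $I(\Lambda)$ is the quotient of $J(\Lambda)$ by the sum of the $J(\Pi_1,\Theta,\sigma_1)$ with $\Pi_2\subsetneq\Theta\subset\Pi_{\sigma_1}$.
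In particular, $I(\Lambda)$ is admissible.
Adding these subrepresentations one at a time, in order of decreasing $\#\Theta$, we obtain the following.

\begin{lem}\label{lem:filtration}
The representation $J(\Lambda)$ has a finite filtration with one graded piece for each $\Theta$ with $\Pi_2\subset\Theta\subset\Pi_{\sigma_1}$, and this piece is a quotient of $I(\Pi_1,\Theta,\sigma_1)$.
\end{lem}

\begin{lem}\label{lem:tensor}
The representation $\sigma_\Lambda$ of $M_\Lambda$ is irreducible.
Together with $\Pi_1$, it determines $\Pi_2$ and $\sigma_1$.
\end{lem}
\begin{proof}
Put $H=H_{\Pi_{\sigma_1}}$ and $\sigma_2=\Sp^{M_\Lambda}_{\Pi_1\cup\Pi_2}$.
The flag varieties which define $\sigma_2$ are those of $H$, so $\sigma_2|_H=\Sp^H_{\Pi_2}$.
By Theorem~\ref{thm:special}, this representation of $H$ is irreducible, has only scalar endomorphisms, and determines $\Pi_2$.
Since $H$ acts trivially on $\sigma_1$, every $H$-stable subspace of $\sigma_1\otimes\sigma_2$ has the form $E\otimes\sigma_2$.
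Such a subspace is $M_\Lambda$-stable only if $E$ is.
This proves irreducibility.
Finally, $\sigma_\Lambda|_H$ is a direct sum of copies of $\Sp^H_{\Pi_2}$, and $\sigma_1\simeq\Hom_H(\sigma_2,\sigma_\Lambda)$.
\end{proof}

\begin{prop}\label{prop:quotient}
Every irreducible admissible representation $\pi$ of $G$ is a quotient of $J(\Lambda)$ for some $\Lambda\in\cP$.
\end{prop}
\begin{proof}
Choose a minimal $\Theta\subset\Pi$ such that $\pi$ is a quotient of $\Ind_{P_\Theta}^G\sigma$ for an irreducible admissible $\sigma$.
By (O1) and transitivity of induction, $\sigma$ is right cuspidal.
Let $\Pi_2$ be the union of the components $c$ of $\Theta$ for which $G_c$ acts trivially on $\sigma$.
Put $\Pi_1=\Theta\setminus\Pi_2$ and $\sigma_1=\sigma|_{M_{\Pi_1}}$.
By \eqref{eq:ext}, $\sigma_1$ is irreducible and admissible, and $\Pi_2\subset\Pi_{\sigma_1}$.
By (O2), $\sigma_1$ is right cuspidal.
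So it is supersingular by Theorem~\ref{thm:key}, and $\Ind_{P_\Theta}^G\sigma=J(\Pi_1,\Pi_2,\sigma_1)$.
\end{proof}

\subsection{Irreducibility}
We prove Theorem~\ref{thm:main} by induction on $\#\Pi$.
In this subsection and the next, we therefore assume it for all standard Levi subgroups $M\ne G$.
We write $I_M$ and $J_M$ for the constructions relative to $M$.

\begin{lem}\label{lem:hom}
Let $\Lambda=(\Pi_1,\Pi_2,\sigma_1)$ and $\Lambda'=(\Pi_1',\Pi_2',\sigma_1')$ be in $\cP$, with $M_\Lambda\ne G$.
If $\Phi\colon J(\Lambda')\to I(\Lambda)$ is a nonzero homomorphism, then $\Pi_1'=\Pi_1$, $\sigma_1'\simeq\sigma_1$, $\Pi_2'\subset\Pi_2$, and $\Phi$ is surjective.
\end{lem}
\begin{proof}
Put $P=MN=P_\Lambda$, and let $L$ be the Levi subgroup of $Q=P_{\Pi_1'\cup\Pi_2'}$.
By Frobenius reciprocity and Lemma~\ref{lem:jacquet}, $\Phi$ corresponds to a nonzero map
\[
\phi\colon\Ind_{M\cap Q}^M\bigl((\sigma_1')_{N\cap L}\bigr)\to\sigma_\Lambda=I_M(\Lambda).
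\]
It is surjective by Lemma~\ref{lem:tensor}.
In particular, the coinvariants of $\sigma_1'$ under $N\cap M_{\Pi_1'}$ are nonzero, so $\Pi_1'\subset\Pi_M$ by Theorem~\ref{thm:key}.
Then $N\cap L$ lies in $G_{\Pi_2'}$ and acts trivially on $\sigma_1'$.
Hence the source of $\phi$ is $J_M(\Pi_1',\Pi_2'\cap\Pi_M,\sigma_1')$.
By Lemma~\ref{lem:filtration} and Theorem~\ref{thm:main} for $M$, we get $\Lambda=(\Pi_1',\Theta,\sigma_1')$ for some $\Theta\supset\Pi_2'\cap\Pi_M$.

It follows that $\Pi_2'\subset\Pi_{\sigma_1'}=\Pi_{\sigma_1}\subset\Pi_M$.
So $\Pi_2'\subset\Pi_2$ and $Q\subset P$.
Now $J(\Lambda')=\Ind_P^GJ_M(\Lambda')$, and $\Phi=\Ind_P^G\phi$, because both maps correspond to $\phi$ under Frobenius reciprocity.
By exactness of induction, $\Phi$ is surjective.
\end{proof}

\begin{prop}\label{prop:irr}
For every $\Lambda\in\cP$, the representation $I(\Lambda)$ is irreducible.
\end{prop}
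\begin{proof}
If $M_\Lambda=G$, this is Lemma~\ref{lem:tensor}.
Otherwise, choose an irreducible subrepresentation $\pi$ of the nonzero admissible representation $I(\Lambda)$.
By Proposition~\ref{prop:quotient}, $\pi$ is the image of a homomorphism $J(\Lambda')\to I(\Lambda)$.
This homomorphism is surjective by Lemma~\ref{lem:hom}, so $\pi=I(\Lambda)$.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that every $I(\Lambda)$ is irreducible and admissible.
By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:filtration}, every irreducible admissible representation is then isomorphic to some $I(\Lambda)$.

Suppose that $I(\Lambda)\simeq I(\Lambda')$.
If $M_\Lambda\ne G$, Lemma~\ref{lem:hom} gives $\Pi_1'=\Pi_1$, $\sigma_1'\simeq\sigma_1$ and $\Pi_2'\subset\Pi_2$.
Then $M_{\Lambda'}=M_\Lambda\ne G$, and by symmetry $\Lambda=\Lambda'$.

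So we may assume $M_\Lambda=M_{\Lambda'}=G$.
By Lemma~\ref{lem:tensor}, it suffices to recover $\Pi_1$ from $\pi=I(\Lambda)=\sigma_1\otimes\Sp^G_{\Pi_1\cup\Pi_2}$.
Let $c$ be a component of $\Pi$.
It lies in $\Pi_1$ or in $\Pi_{\sigma_1}$.
If $c\subset\Pi_1\cup\Pi_2$, then the normal subgroup $G_c$ is contained in $P_{\Pi_1\cup\Pi_2}$, so it acts trivially on the special representation.
There are three cases.
\begin{itemize}
\item If $c\subset\Pi_1$, then $\pi|_{G_c}$ is a direct sum of copies of $\sigma_1|_{G_c}$.
By Theorem~\ref{thm:key} and (O2), $G_c$ acts nontrivially and $\Ord_\alpha\pi=0$ for all $\alpha\in c$.
\item If $c\subset\Pi_2$, then $G_c$ acts trivially on $\pi$.
\item Otherwise $c$ contains a root $\alpha\notin\Pi_1\cup\Pi_2$.
Then $J(\Lambda)$ is induced from an admissible representation of the Levi subgroup of $P^\alpha$, so $\Ord_\alpha\pi\ne0$ by (O1).
\end{itemize}
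Thus $\Pi_1$ is the union of the components $c$ such that $G_c$ acts nontrivially on $\pi$ and $\Ord_\alpha\pi=0$ for all $\alpha\in c$.
This description depends only on $\pi$.
\end{proof}

\subsection{Corollaries}\label{subsec:cor}
For completeness, we deduce the other two theorems stated in the introduction of \cite{Abe}.

\begin{cor}\label{cor:factors}
Let $\sigma_1$ be a supersingular representation of $M_{\Pi_1}$.
The composition factors of $\Ind_{P_{\Pi_1}}^G\sigma_1$ are the $I(\Pi_1,\Theta,\sigma_1)$ with $\Theta\subset\Pi_{\sigma_1}$, each occurring once.
In particular, for a character $\nu$ of $T$, the length of $\Ind_B^G\nu$ is $2^r$, where $r$ is the number of $\alpha\in\Pi$ with $\nu\circ\check\alpha=1$.
\end{cor}
\begin{proof}
These representations are pairwise non-isomorphic irreducible subquotients of $J(\Pi_1,\emptyset,\sigma_1)$, and by Lemma~\ref{lem:filtration} the length is at most their number.
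For the last assertion, note that every character of $T$ is supersingular.
\end{proof}

An irreducible admissible representation is \emph{supercuspidal} if it is not a subquotient of $\Ind_P^G\sigma$ for any $P\ne G$ and any irreducible admissible $\sigma$.

\begin{cor}
An irreducible admissible representation is supersingular with respect to $(K,T,B)$ if and only if it is supercuspidal.
In particular, supersingularity does not depend on $(K,T,B)$.
\end{cor}
\begin{proof}
A supersingular $\pi$ equals $I(\Pi,\emptyset,\pi)$.
So by Theorem~\ref{thm:main}, $I(\Lambda)$ is supersingular exactly when $\Pi_1=\Pi$.
If $\Pi_1\ne\Pi$, then $I(\Lambda)$ is not supercuspidal, by Corollary~\ref{cor:factors}.
Conversely, let $I(\Lambda)$ be a subquotient of $\Ind_P^G\sigma$, where $P=MN\ne G$ and $\sigma=I_M(\Lambda')$.
Then it is a subquotient of $\Ind_{P_{\Pi_1'}}^G\sigma_1'$, so $\Pi_1=\Pi_1'\ne\Pi$.
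\end{proof}

\end{document}
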